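\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The uniqueness threshold in electroconvection]{On the uniqueness threshold for an electroconvection model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

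\begin{abstract}
We study a two dimensional model of electroconvection in an arbitrary smooth bounded domain. We prove that finite energy weak solutions exist globally and are regular at positive times, and that the model is globally well posed for initial velocity and charge density in $L^2$. The exponent $2$ is optimal: for $p<2$, a dense set of data in $L^2\times L^p$ gives rise to infinitely many solutions, with no external force. An initial charge with a singularity $K/|x-x_0|$ has one solution when $K$ is small and a continuum of solutions when $K$ is large.
\end{abstract}

\maketitle

\section{Introduction}

A thin conducting film can be set in motion by the electric field acting on the charges it carries. This effect, electroconvection, has been studied in detail in suspended smectic films \cite{num}. The film is essentially flat while the field fills the surrounding space, so the equations on the film are nonlocal. We consider the model of Constantin, Elgindi, Ignatova and Vicol \cite{ceiv}. The film occupies a smooth bounded domain $\Omega\subset\R^2$, and the electrodes are the grounded walls $\pa\Omega\times\R$. A surface charge density $q$ creates the potential $e^{-|z|\La}\La^{-1}q$ at height $z$, where $\La$ is the square root of the Dirichlet Laplacian. With $R=\na\La^{-1}$, the charge density and the velocity $u$ obey
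\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\pa_tq+u\cdot\na q+\La q=0,\\
\pa_tu+u\cdot\na u-\Delta u+\na p=-qRq,\\
\na\cdot u=0,\qquad u|_{\pa\Omega}=0.
\end{array}
\right.
\end{equation}
The sum of the kinetic and electrostatic energies is dissipated:
\begin{equation}\label{energy}
\frac{d\cE}{dt}+2\|\na u\|_{L^2}^2+2\|q\|_{L^2}^2=0,\qquad \cE=\|u\|_{L^2}^2+\|\La^{-1/2}q\|_{L^2}^2.
\end{equation}

Global existence and uniqueness were proved in \cite{ceiv} for $(u_0,q_0)\in H^2\times H^2$, with bounds that are doubly exponential in the data. Abdo and Ignatova treated data in $H^1\times L^4$ on the torus \cite{ai1}, constructed weak solutions with $L^2$ data in the plane \cite{ai2}, and treated data in $H^1\times H^1$ in bounded domains, where they also studied higher regularity \cite{ai3}. The best result we know in bounded domains is that of Abdo, Germany and Lin \cite{agl}: global well-posedness in $H^1\times L^4$, also in the presence of a magnetic field. For the Boussinesq system without diffusion, whose force is linear in the scalar, uniqueness in $L^2\times L^2$ is known \cite{dp,he}.

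In this paper we find the Lebesgue exponent of the charge at which uniqueness for \eqref{sys} is lost. Theorem~\ref{main} shows that all data of finite energy have global weak solutions, and that every such solution is regular for $t>0$. It shows that the problem is well posed for $(u_0,q_0)\in L^2\times L^2$, and that uniqueness persists when the singular part of $q_0$ is small in weak $L^2$. For the data of \cite{ceiv} it gives a single exponential bound. Theorem~\ref{non} shows that, in every domain, an initial charge with a singularity $K/|x-x_0|$ produces a continuum of solutions once $K$ is large. These solutions are strongly continuous in the energy space and satisfy \eqref{energy}. Thus uniqueness holds for all $q_0\in L^p$ if and only if $p\ge2$, and the smallness assumption in weak $L^2$ cannot be removed. We do not determine the value of $K$ at which the transition occurs.

The threshold is explained by the scaling $u\mapsto u(\lambda x,\lambda t)$, $q\mapsto\lambda q(\lambda x,\lambda t)$. It preserves the $L^2$ norm of $q$, the charge equation, and the balance between viscous and electric forces, while inertia becomes negligible at small scales. In the plane, the datum $K/|x|$ gives the self-similar solution $u=0$, $q=K(t^2+|x|^2)^{-1/2}$. Like charges repel, and for large $K$ this solution is unstable.

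For uniqueness we measure the difference of two solutions in negative Sobolev norms, as was done in \cite{agl}, and we write the force as the divergence of the Maxwell stress. A related cancellation is used in Fourier variables in the proof of global regularity for the Darcy version of the model \cite{aciln}. The idea of deriving nonuniqueness from an unstable self-similar solution is due to Jia and \v Sver\'ak \cite{js}. It was carried out with an external force by Vishik \cite{vishik} for the Euler equations, and by Albritton, Bru\'e and Colombo \cite{abc,abc2} for the three dimensional Navier--Stokes equations, including in bounded domains. A computer-assisted construction without force was given in \cite{hwy}. Here the instability comes from an explicit self-adjoint problem. We transfer it to \eqref{sys} with an indefinite Lyapunov functional, in the spirit of Chetaev's instability theorem, and a degree argument.

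\section{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega)$, and $A$ is the Stokes operator, with $\cD(A)=V\cap H^2$. Powers of $\La$ and $A$ are defined by eigenfunction expansions, and $\cD(\La^{-s})$ is the dual of $\cD(\La^s)$. We put $\|f\|_s=\|\La^sf\|$ for scalars and $\|f\|_s=\|A^{s/2}f\|$ for divergence-free fields. For $s\ge0$ these norms dominate the $H^s$ norm, so
\begin{equation}\label{sob}
\|f\|_{L^4}\le C\|f\|_{1/2},\qquad \|\na f\|_{L^4}\le C\|\na f\|_{H^{1/2}}\le C\|f\|_{3/2}.
\end{equation}
In particular $L^{4/3}\subset\cD(\La^{-1/2})$. Since $\pa\Omega$ is smooth, $R$ is bounded in $L^p$ for $1<p<\infty$ (see \cite{jk}), and the Dirichlet heat semigroup obeys $\|\na e^{\sigma\Delta}f\|_{L^\infty}\le C\sigma^{-1/2}\|f\|_{L^\infty}$.

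For $f\in L^2$ and $z>0$ let $U_f(\cdot,z)=e^{-z\La}\La^{-1}f$. With $\na$ denoting the horizontal gradient, \eqref{sob} gives
\begin{equation}\label{ext}
\int_0^\infty\|\na U_f\|^2dz=\frac12\|f\|_{-1/2}^2,\qquad \int_0^\infty\|\na U_f\|_{H^{1/2}}^2dz\le C\|f\|^2.
\end{equation}
Hence the stress $S(f,g)=\int_0^\infty(\na U_f\otimes\na U_g+\na U_g\otimes\na U_f)\,dz$ satisfies
\begin{equation}\label{Sb}
\|S(f,g)\|\le C\|f\|\|g\|,\qquad \|S(f,g)\|_{L^{4/3}}\le C\|f\|_{-1/2}\|g\|.
\end{equation}

\begin{lemma}\label{stress}
Let $f,g\in L^2$ and $\phi\in V$, and assume that $\phi\in L^\infty$ or $g\in L^4$. Then
\[
(fRg+gRf,\phi)=(S(f,g),\na\phi).
\]
\end{lemma}

\begin{proof}
By polarization and density we may assume that $f=g$ is a finite sum of eigenfunctions and that $\phi$ is smooth with compact support. The function $U=U_f$ is harmonic in $\Omega\times(0,\infty)$, and $-\pa_zU=f$ at $z=0$. Green's formula gives
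\[
(fRf,\phi)=\iint\na_{x,z}U\cdot\na_{x,z}(\phi\cdot\na U)=\iint\pa_iU\,\pa_jU\,\pa_i\phi_j+\frac12\iint\phi\cdot\na|\na_{x,z}U|^2 .
\]
The last integral vanishes because $\na\cdot\phi=0$.
\end{proof}

By a \emph{weak solution} of \eqref{sys} we mean a pair such that, for all $T$,
\[
u\in C_w([0,T];H)\cap L^2(0,T;V),\qquad q\in C_w([0,T];\cD(\La^{-1/2}))\cap L^2(0,T;L^2),
\]
and such that, for all $\phi\in\cD(A)$ and $\varphi\in\cD(\La^2)$, in distributions in time,
\begin{align}
\tfrac d{dt}(u,\phi)+(\na u,\na\phi)&=(u\otimes u,\na\phi)-(qRq,\phi),\notag\\
\tfrac d{dt}(q,\varphi)+(q,\La\varphi)&=(qu,\na\varphi).\label{weakq}
\end{align}
No energy inequality is assumed.

The next lemma concerns the charge equation alone. It combines Nash's argument \cite{nash} with the commutator method of DiPerna and Lions \cite{dl}, in the heat semigroup form of \cite{at}.

\begin{lemma}\label{lin}
Let $u\in L^2(0,T;V)$, and let $q\in C_w([0,T];\cD(\La^{-1/2}))\cap L^2(0,T;L^2)$ satisfy \eqref{weakq}. If $q(0)=f_1+f_2$ with $f_i\in L^{p_i}$ and $\frac43\le p_i\le r\le\infty$, then
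\begin{equation}\label{smooth}
\|q(t)\|_{L^r}\le C\sum_{i=1,2}t^{\frac2r-\frac2{p_i}}\|f_i\|_{L^{p_i}},
\end{equation}
with $C$ independent of $u$. In particular $q$ is determined by $u$ and $q(0)$. If $q(0)\in L^2$, then
\begin{equation}\label{l2}
\|q(t)\|^2+2\int_0^t\|q\|_{1/2}^2\,ds\le\|q(0)\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $g\in C_c^\infty(\Omega)$. Take smooth, compactly supported, divergence-free $u_n\to u$ in $L^2(0,T;V)$, and solve the backward Dirichlet problem
\[
\pa_s\varphi_n+u_n\cdot\na\varphi_n-\La\varphi_n+\tfrac1n\Delta\varphi_n=0,\qquad\varphi_n(t)=g .
\]
If $\beta$ is Lipschitz and nondecreasing with $\beta(0)=0$, and $f\in H_0^1$, then
\[
(\La f,\beta(f))=\iint\beta'(e^{-z\La}f)\,|\na_{x,z}e^{-z\La}f|^2\ge0
\]
(compare \cite{ci}). So the solution operator and its adjoint are contractions in every $L^p$. The $L^2$ energy identity and the inequality $\|f\|\le C\|f\|_{L^1}^{1/3}\|f\|_{1/2}^{2/3}$ show that both map $L^1$ to $L^2$ with norm at most $C/(t-s)$. Duality and interpolation give
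\begin{equation}\label{dual}
\|\varphi_n(0)\|_{L^{p'}}\le Ct^{\frac2r-\frac2p}\|g\|_{L^{r'}},\qquad p\le r.
\end{equation}
A subsequence converges in $C_w([0,t];L^2)$ to a bounded weak solution $\varphi$ of $\pa_s\varphi+u\cdot\na\varphi-\La\varphi=0$ which obeys \eqref{dual}.

The function $s\mapsto(q,e^{\eta\Delta}\varphi)$ is absolutely continuous, with derivative $(qu,\na e^{\eta\Delta}\varphi)+(\varphi u,\na e^{\eta\Delta}q)$. Differentiating $(u\,e^{\sigma\Delta}q,\na e^{(\eta-\sigma)\Delta}\varphi)$ in $\sigma$ and integrating by parts, we see that this derivative equals
\[
\int_0^\eta\big(\na u+\na u^T,\ \na e^{\sigma\Delta}q\otimes\na e^{(\eta-\sigma)\Delta}\varphi\big)\,d\sigma .
\]
Its absolute value is at most $C\|\na u\|\|\varphi\|_{L^\infty}\sup_{\sigma\le\eta}\sigma^{1/2}\|\na e^{\sigma\Delta}q\|$. The supremum is bounded by $\|q\|$ and tends to zero with $\eta$ for almost every $s$. By dominated convergence, $(q(t),g)=(q(0),\varphi(0))$, and \eqref{smooth} follows from \eqref{dual}. Finally, Galerkin approximation by eigenfunctions of $\La$ produces a solution obeying \eqref{l2}, which coincides with $q$.
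\end{proof}

We also use the classical theory of the two dimensional Navier--Stokes equations with a force $F$ \cite{cf,temam}. If $F\in L^2_tV'$, weak solutions are unique and continuous in $H$. If $F\in L^2_{t,x}$, they belong to $C_tV\cap L^2_t\cD(A)$ at positive times, with $\pa_tu\in L^2_{t,x}$. Moreover, whenever the norms of $F$ below are square integrable in time,
\begin{gather}
\tfrac d{dt}\|\na u\|^2+\|Au\|^2\le C\|u\|_{L^4}^4\|\na u\|^2+C\|F\|^2,\label{ns1}\\
\tfrac d{dt}\|\pa_tu\|^2+\|\na\pa_tu\|^2\le C\|\na u\|^2\|\pa_tu\|^2+C\|\pa_tF\|_{V'}^2,\label{ns2}
\end{gather}
and elliptic regularity for the Stokes problem gives
\begin{equation}\label{ns3}
\begin{aligned}
\|Au\|&\le C\big(\|\pa_tu\|+\|u\|\|\na u\|^2+\|F\|\big),\\
\|u\|_{H^3}&\le C\big(\|\na\pa_tu\|+\|u\|^{1/2}\|Au\|^{3/2}+\|F\|_{H^1}\big).
\end{aligned}
\end{equation}
Let $v$ be the solution with $F=0$ and $v(0)\in H$. Multiplying \eqref{ns1} by $t$, we find that $t\|\na v\|^2$ is bounded and that $t\|Av\|^2$ and $t\|\pa_tv\|^2$ are integrable on $(0,1)$. Multiplying \eqref{ns2} by $t^2$ and using \eqref{ns3}, we find that $t\|Av\|$ is bounded and $t^2\|v\|_{H^3}^2$ is integrable. Agmon's inequality $\|\na v\|_{L^\infty}^2\le C\|\na v\|\|v\|_{H^3}$ then yields the known bound
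\begin{equation}\label{lip}
\int_0^1t\|\na v\|_{L^\infty}^2\,dt<\infty .
\end{equation}

\section{Existence and uniqueness}

We measure the singular part of a function $q_0$ by
\[
[q_0]=\limsup_{\lambda\to\infty}\ \lambda\,\big|\{|q_0|>\lambda\}\big|^{1/2}.
\]
This quantity is finite exactly when $q_0$ is in weak $L^2$, and it vanishes when $q_0\in L^2$.

\begin{thm}\label{main}
Let $u_0\in H$ and $q_0\in\cD(\La^{-1/2})$.

\noindent{\rm(i)} The system \eqref{sys} has a global weak solution with data $(u_0,q_0)$. Every weak solution satisfies \eqref{energy} for $t>0$, and for every $\tau>0$
\begin{equation}\label{reg}
\sup_{t\ge\tau}\big(\|Au\|^2+\|\Delta q\|^2\big)+\int_\tau^\infty\big(\|u\|_{H^3}^2+\|q\|_{5/2}^2\big)\,dt<\infty .
\end{equation}
If $u_0\in\cD(A)$ and $q_0\in\cD(\La^2)$, then \eqref{reg} holds with $\tau=0$, and its left side is at most $CM^Ce^{C\cE(0)^2}$, where $M=2+\|Au_0\|+\|\Delta q_0\|$ and $C=C(\Omega)$.

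\noindent{\rm(ii)} There is $\eps=\eps(\Omega)>0$ such that the weak solution is unique if $[q_0]<\eps$.

\noindent{\rm(iii)} If $q_0\in L^2$, the solution is unique and belongs to $C([0,\infty);H\times L^2)$. For every $T$, the map from data to solutions is continuous from $H\times L^2$ to $C([0,T];H\times L^2)$.
\end{thm}

We first prove the regularity of an arbitrary weak solution, and then existence. Uniqueness comes from the bounds \eqref{qdecay} and \eqref{dyadic} below and the differential inequality \eqref{gron}. We write $F=-qRq$.

\smallskip\noindent\emph{Regularity.}
We have $q(s)\in L^2$ for almost every $s$. By Lemma~\ref{lin}, $q$ is bounded on compact subintervals of $(0,\infty)$. On such intervals $F\in L^\infty_tL^2$, and so $u\in C_tV\cap L^2_t\cD(A)$. The Galerkin approximations $q_n$ of the linear charge equation satisfy
\[
\tfrac12\tfrac d{dt}\|\Delta q_n\|^2+\|q_n\|_{5/2}^2=-\big(\Delta u\cdot\na q_n+2\na u:\na^2q_n,\ \Delta q_n\big),
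\]
because $u\cdot\na q_n$ and $\Delta q_n$ vanish on $\pa\Omega$. By \eqref{sob},
\begin{equation}\label{h2}
\tfrac d{dt}\|\Delta q_n\|^2+\|q_n\|_{5/2}^2\le C\|Au\|^2\|\Delta q_n\|^2 .
\end{equation}
We start them at a time $s>0$, multiply \eqref{h2} by $(t-s)^4$, and use
\[
4(t-s)^3\|\Delta q_n\|^2\le\tfrac12(t-s)^4\|q_n\|_{5/2}^2+C\|q_n\|_{1/2}^2
\]
together with \eqref{l2}. Since $q_n$ converges weakly to $q$ by Lemma~\ref{lin}, we obtain $q\in L^\infty_t\cD(\La^2)\cap L^2_t\cD(\La^{5/2})$ locally in $(0,\infty)$. The equation, Lemma~\ref{stress} and \eqref{Sb} give
\begin{equation}\label{Fb}
\|\pa_tq\|\le C(1+\|u\|_{L^4})\|q\|_{3/2},\quad \|\pa_tF\|_{V'}\le C\|q\|\|\pa_tq\|,\quad\|F\|_{H^1}\le C\|q\|_{L^\infty}\|q\|_{3/2}.
\end{equation}
Then \eqref{ns2} and \eqref{ns3} give $u\in L^\infty_t\cD(A)\cap L^2_tH^3$ locally in $(0,\infty)$, and \eqref{energy} follows for $t>0$. These bounds on $[\tau,T]$ depend only on $\tau$, $T$ and the norms in the definition of a weak solution.

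If the data are in $\cD(A)\times\cD(\La^2)$, the same argument applies up to $t=0$ without weights. Call a quantity controlled if it is at most $CM^Ce^{C\cE(0)^2}$, all time norms being taken on $(0,\infty)$. We have $\|q\|_{L^\infty}\le CM$ by \eqref{smooth}, and $\int\|u\|_{L^4}^4dt\le C\cE(0)^2$ by \eqref{energy}. So $F$ is controlled in $L^2_tL^2\cap L^\infty_tL^2$, and \eqref{ns1} controls $u$ in $L_t^\infty V\cap L_t^2\cD(A)$. The Gagliardo--Nirenberg inequality $\|\na q\|_{L^3}^3\le C\|q\|_{L^\infty}\|q\|_{H^{3/2}}^2$ (see \cite{bm}) yields
\[
\tfrac d{dt}\|\na q\|^2+\|q\|_{3/2}^2\le C\|q\|_{L^\infty}^2\|\na u\|_{L^3}^3\le CM^2\|\na u\|\|Au\|^2 .
\]
This controls $q$ in $L^2_t\cD(\La^{3/2})$. Now \eqref{Fb}, \eqref{ns2} and \eqref{ns3} control $u$ in $L^\infty_t\cD(A)\cap L^2_tH^3$. Finally, the right side of \eqref{h2} is at most $\frac12\|q_n\|_{5/2}^2+C\|Au\|^{10}\|q_0\|^2$, which controls the remaining norms. This proves the bound in (i). Applying it from a positive time gives \eqref{reg}.

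If $q_0\in L^2$, then $\|F\|_{V'}\le C\|q_0\|^2$ by Lemma~\ref{stress}, so
\begin{equation}\label{near0}
\|q(t)\|\le\|q_0\|,\qquad\|u(t)\|^2\le\|u_0\|^2+Ct\|q_0\|^4 .
\end{equation}
In this case the solution is strongly continuous in $H\times L^2$, and \eqref{energy} holds on $[0,\infty)$.

\smallskip\noindent\emph{Existence and compactness.}
We project both equations on the first $n$ eigenfunctions of $A$ and $\La$ respectively. The approximations satisfy \eqref{energy} and \eqref{l2} from any starting time. Consequently
\[
2t\|q_n(t)\|^2\le\cE(0),\qquad 4\tau\int_\tau^\infty\|q_n\|_{1/2}^2\,dt\le\cE(0).
\]
By Lemma~\ref{stress} and \eqref{Sb}, their time derivatives are bounded in $L^{4/3}(0,T;\cD(A)'\times\cD(\La^{-2}))$. By the Arzel\`a--Ascoli and Aubin--Lions theorems, a subsequence converges in $C_w([0,T];H\times\cD(\La^{-1/2}))$, and strongly in $L^2((\tau,T)\times\Omega)$ for all $0<\tau<T$. The limit is a weak solution with the given data. This completes the proof of (i).

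The same compactness argument applies to any sequence of weak solutions whose data lie in $H\times L^2$ and converge in $H\times\cD(\La^{-1/2})$.

\smallskip\noindent\emph{Uniqueness.}
Let $[q_0]<\eps\le1$, and let $(u_1,q_1)$, $(u_2,q_2)$ be weak solutions with the same data. It suffices to show that they agree on some interval $[0,t_*]$: at positive times $q_i(t)\in L^2$, so the argument can be restarted. Below, $C$ depends only on $\Omega$, while $C'$ and the small time $t_*$ may depend on the solutions.

Split $q_0=f_1+f_2$, where $f_1=q_0\mathbf 1_{\{|q_0|>\eps/t\}}$. For small $t$, integration of the distribution function gives $\|f_1\|_{L^{4/3}}\le C\eps t^{1/2}$, and $\|f_2\|_{L^r}\le C\eps t^{2/r-1}$ for $r=\frac83$ and $r=4$. By \eqref{smooth}, for $t\le t_*$,
\begin{equation}\label{qdecay}
\|q_i(t)\|_{L^{8/3}}\le C\eps t^{-1/4},\qquad\|q_i(t)\|_{L^4}\le C\eps t^{-1/2},\qquad\|F_i(t)\|_{L^{4/3}}\le C\eps^2t^{-1/2}.
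\end{equation}
Let $v$ be the unforced Navier--Stokes solution with datum $u_0$. Then $\tilde u_i=u_i-v$ vanishes at $t=0$ and solves
\[
\pa_t\tilde u_i-\Delta\tilde u_i+\na\tilde p_i=F_i-u_i\cdot\na\tilde u_i-\tilde u_i\cdot\na v .
\]
Since $F_i\in L^{4/3}_{t,x}$ and $\tilde u_i\in L^4_{t,x}$, we may test with $\tilde u_i$. The term containing $v$ is absorbed because $\|\na v\|_{L^2((0,t_*)\times\Omega)}$ is small, and we obtain
\begin{equation}\label{tildeu}
\|\tilde u_i(t)\|^2+\int_0^t\|\na\tilde u_i\|^2ds\le C\|F_i\|_{L^{4/3}((0,t)\times\Omega)}^2\le C\eps^4t^{1/2}.
\end{equation}
For $t>0$ we test with $A^{1/2}\tilde u_i$. Estimating the right side of the equation in $L^{4/3}$ and using \eqref{sob},
\[
\tfrac d{dt}\|\tilde u_i\|_{1/2}^2+\|\tilde u_i\|_{3/2}^2\le C\big(\|u_i\|_{L^4}^4+\|\na v\|^2\big)\|\tilde u_i\|_{1/2}^2+C\eps^4t^{-1}.
\]
By \eqref{tildeu}, there is a time in $[t/4,t/2]$ at which $\|\tilde u_i\|_{1/2}^2\le\|\tilde u_i\|\|\na\tilde u_i\|\le C\eps^4$. Gr\"onwall's inequality from that time gives
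\begin{equation}\label{dyadic}
\int_{t/2}^t\|\na\tilde u_i\|_{L^4}^2\,ds\le C\eps^4,\qquad t\le t_* .
\end{equation}

Put $w=u_1-u_2$, $\theta=q_1-q_2$, and $E=\|\theta\|_{-1}^2+\|w\|_{-1/2}^2$. We have $\|\pa_tq_i\|_{-1}\le C(1+\|u_i\|_{L^4})\|q_i\|_{L^4}$. With \eqref{qdecay}, H\"older's inequality in time and \eqref{tildeu}, this gives
\begin{equation}\label{rate}
E(t)\le C't^{1/2}.
\end{equation}
We test the equation for $\theta$ with $\psi=\La^{-2}\theta$. Since $(\theta u_1,\na\psi)=(\na u_1,\na\psi\otimes\na\psi)$ and $u_1=v+\tilde u_1$,
\begin{align*}
\tfrac12\tfrac d{dt}\|\theta\|_{-1}^2+\|\theta\|_{-1/2}^2&=(\na u_1,\na\psi\otimes\na\psi)+(q_2w,\na\psi)\\
&\le C\Big(\|\na v\|_{L^\infty}\|\theta\|_{-1}+\|\na\tilde u_1\|_{L^4}\|\theta\|_{-1/2}+\eps t^{-1/2}\|w\|_{1/2}\Big)\|\theta\|_{-1}.
\end{align*}
The difference of the forces is $-\frac12(\theta R\sigma+\sigma R\theta)$, with $\sigma=q_1+q_2$. By \eqref{qdecay}, \eqref{smooth} with $u=0$, and the spectral theorem,
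\[
\|\na U_\sigma(z)\|_{L^4}\le C\eps\min\{t^{-1/2},(tz)^{-1/4}\},\qquad
\|\na U_\theta(z)\|\le\min\{z^{-1/2}\|\theta\|_{-1/2},\,z^{-1}\|\theta\|_{-1}\}.
\]
We use the first entries for $z<t$ and the second entries for $z>t$, and find
\[
\|S(\theta,\sigma)\|_{L^{4/3}}\le C\eps\big(\|\theta\|_{-1/2}+t^{-1/2}\|\theta\|_{-1}\big).
\]
We test the equation for $w$ with $A^{-1/2}w$, whose gradient is bounded by $\|w\|$ in $L^2$ and by $C\|w\|_{1/2}$ in $L^4$. Lemma~\ref{stress} gives
\begin{align*}
\tfrac12\tfrac d{dt}\|w\|_{-1/2}^2+\|w\|_{1/2}^2\le{}& C\big(\|u_1\|_{L^4}+\|u_2\|_{L^4}\big)\|w\|_{1/2}^{3/2}\|w\|_{-1/2}^{1/2}\\
&+C\eps\big(\|\theta\|_{-1/2}+t^{-1/2}\|\theta\|_{-1}\big)\|w\|_{1/2}.
\end{align*}
For small $\eps$, adding the two estimates and applying Young's inequality yields
\begin{equation}\label{gron}
\frac{dE}{dt}\le C\Big(\|\na v\|_{L^\infty}+\|\na\tilde u_1\|_{L^4}^2+\|u_1\|_{L^4}^4+\|u_2\|_{L^4}^4+\frac{\eps^2}t\Big)E .
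\end{equation}
By \eqref{lip}, $\int_s^t\|\na v\|_{L^\infty}\le C'\sqrt{\log(t/s)}$. Together with \eqref{dyadic} and \eqref{rate}, this gives
\[
E(t)\le C's^{1/2}\,(t/s)^{C\eps^2}\,e^{C'\sqrt{\log(t/s)}},\qquad0<s<t\le t_* .
\]
We fix $\eps$ so that $C\eps^2\le\frac14$ and let $s\to0$. Then $E=0$, which proves (ii).

It remains to prove continuous dependence. If the data converge in $H\times L^2$, then by compactness and uniqueness the solutions converge in $C_w([0,T];H\times L^2)$. On $[\tau,T]$ the convergence is strong and uniform, by the uniform $H^2$ bounds. Along any sequence of times tending to zero, weak convergence and \eqref{near0} give strong convergence to $(u_0,q_0)$. This proves (iii). \qed

\section{Nonuniqueness}

\begin{thm}\label{non}
There is an absolute constant $K_0$ with the following property. Let $\Omega$ be any smooth bounded domain, $x_0\in\Omega$ and $K\ge K_0$. Let $u_0\in C_c^\infty(\Omega)$ be divergence-free, and let $q_0$ vanish near $\pa\Omega$ and satisfy
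\[
q_0-\frac K{|x-x_0|}\in C^\infty(\Omega).
\]
Then \eqref{sys} has a continuum of distinct weak solutions with data $(u_0,q_0)$. Each belongs to $C([0,\infty);H\times L^p)$ for all $p<2$, and satisfies \eqref{energy} on $[0,\infty)$.
\end{thm}

These data are dense in $H\times L^p$ for $1\le p<2$, and hence in $H\times\cD(\La^{-s})$ for $s>0$. They have $[q_0]=\sqrt\pi K$, so for small $K$ Theorem~\ref{main} gives a unique solution.

We compare $q$ with a spreading charge $\bar q$ centered at a point $X(t)$ that moves with the fluid. The linearization at scale $t$ is unstable (Lemmas~\ref{unst} and~\ref{form}), and this leads to the inequality \eqref{chet} for the full system. Since $\bar q$ is only an approximate solution, we prescribe the unstable components at a fixed positive time, and then let the starting time tend to zero.

In this section $\ip\cdot\cdot$ is the scalar product of $L^2(\R^2)$, whose norm is also written $\|\cdot\|$, and $\La_0$ is the operator $\sqrt{-\Delta}$ in $\R^2$. Constants may depend on $\Omega$, $K$, $u_0$, $q_0$ and fixed test functions, but not on time or on the starting time.

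\smallskip\noindent\emph{The reference charge.}
For the moment $K>0$ is arbitrary. Fix a closed ball $B\subset\Omega$ centered at $x_0$. For $X\in B$, the function $G(\cdot,z;X)=2\pi\La^{-1}e^{-|z|\La}\delta_X$ is $4\pi$ times the Green function of $\Omega\times\R$ with pole $(X,0)$. By elliptic regularity, $G-(|x-X|^2+z^2)^{-1/2}$ is smooth in $(x,z,X)\in\overline\Omega\times\R\times B$. Taking $z=0$, we see that for $\psi\in C_c^\infty(B)$ and $|\alpha|\le2$,
\begin{equation}\label{local}
\|\La^{-1}\pa^\alpha\psi-\La_0^{-1}\pa^\alpha\psi\|_{L^\infty(\Omega)}\le C\|\psi\|_{L^1}.
\end{equation}
The function $f=q_0-KG(\cdot,0;x_0)$ is smooth in $\overline\Omega$. It lies in $\cD(\La^m)$ for every $m$, because $\Delta^mG=(-\pa_z^2)^mG=0$ on $\pa\Omega\times\R$. We define
\[
\bar q(\cdot,t;X)=KG(\cdot,t;X)+e^{-t\La}f,
\]
and we use the notation
\[
y=\frac{x-X}t,\qquad Q(y)=(1+|y|^2)^{-1/2},\qquad P(y)=-\log\big(1+\sqrt{1+|y|^2}\big).
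\]
Direct computation gives
\begin{equation}\label{PQ}
\na P=\int_1^\infty\na(|y|^2+z^2)^{-1/2}dz=\La_0^{-1}\na Q=\varrho\na Q,\qquad\varrho=\frac{1+|y|^2}{1+\sqrt{1+|y|^2}}>0 .
\end{equation}
Since $\La^{-1}\bar q(t)=\int_t^\infty\bar q(z)\,dz$, we have
\begin{equation}\label{prof}
\bar q=Kt^{-1}Q(y)+h_1,\qquad R\bar q=Kt^{-1}(\na P)(y)+h_2,
\end{equation}
where $h_1$ and $h_2$ are smooth in $(x,t,X)\in\overline\Omega\times[0,\infty)\times B$. The field $Q\na P$ is a gradient, and the other terms in $\bar qR\bar q$ are $O(|x-X|^{-1})$. Hence, for $t\le1$,
\begin{equation}\label{F0}
\bar qR\bar q=\na\bar p+F_0,\qquad\|F_0\|_{L^{4/3}}\le C .
\end{equation}
From \eqref{prof} and the exponential decay of $e^{-z\La}$ we have $|\na U_{\bar q}|\le C/(|x-X|+z)$. By the Cauchy--Schwarz inequality in $z$,
\[
|S(\bar q,\theta)|^2\le C|x-X|^{-1}\int_0^\infty|\na U_\theta|^2dz .
\]
The fractional Hardy inequality $\int_\Omega|x-X|^{-1}|g|^2\le C\|g\|_{H^{1/2}}^2$, together with \eqref{ext} and Lemma~\ref{stress}, now gives
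\begin{equation}\label{C1}
|(\bar qR\theta+\theta R\bar q,\phi)|\le C_1\|\theta\|\|\na\phi\|,\qquad\theta\in L^2,\ \phi\in V .
\end{equation}

\smallskip\noindent\emph{The linearized problem.}
Let $\cV$ be the completion of the divergence-free fields in $C_c^\infty(\R^2)$ for the scalar product $\ip v\phi_\cV=\ip{\na v}{\na\phi}$. Fix $\omega\in C_c^\infty(\R^2)$ with $\int\omega=1$, and write $\ell v=\int v\,\omega\,dy$. For smooth compactly supported divergence-free $\phi$, set
\[
\cB\phi=-(\phi-\ell\phi)\cdot\na Q,\qquad\cM\phi=\phi\cdot\na P-\La_0^{-1}(\phi\cdot\na Q).
\]
Write $\phi_t(x)=\phi(y)$. For small $t$, and $X$ in the ball $\frac12B$ concentric with $B$,
\[
(\bar qR\theta+\theta R\bar q,\phi_t)=\big(\theta,\ \phi_t\cdot R\bar q-\La^{-1}\na\cdot(\bar q\phi_t)\big).
\]
Both $\|\bar q\phi_t\|_{L^1}$ and $\|\phi_t\|$ are $O(t)$. So \eqref{local}, \eqref{prof} and the $L^2$ boundedness of $\La_0^{-1}\na$ give
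\begin{equation}\label{Mlim}
(\bar qR\theta+\theta R\bar q,\phi_t)=K\ip\Theta{\cM\phi}+O(t\|\theta\|),\qquad\Theta(y)=t\,\theta(X+ty),
\end{equation}
where $\theta$ is extended by zero. Note that $\|\Theta\|=\|\theta\|$.

\begin{lemma}\label{unst}
The operators $\cM$ and $\cB$ extend to bounded operators from $\cV$ to $L^2(\R^2)$, and $\cB$ is compact. The compact operator $\cL=-\cB\cM^*$ in $L^2(\R^2)$ has a positive eigenvalue.
\end{lemma}

\begin{proof}
Letting $t\to0$ in \eqref{Mlim} and \eqref{C1} gives $K\|\cM\phi\|\le C_1\|\na\phi\|$. Poincar\'e's inequality on dyadic discs gives
\[
\int_{|y|<2^k}|\phi-\ell\phi|^2\le Ck^24^k\|\na\phi\|^2,\qquad k\ge1.
\]
Since $|\na Q|\le(1+|y|^2)^{-1}$, Rellich's theorem shows that $\cB$ is compact.

By \eqref{PQ}, $\ip{\pa_iQ}{\cM\phi}=\int(\pa_iQ\,\phi\cdot\na P-\pa_iP\,\phi\cdot\na Q)=0$. Therefore, for test fields $v$ and $\phi$,
\[
-\ip{\cB v}{\cM\phi}=\int\varrho\,(v\cdot\na Q)(\phi\cdot\na Q)\,dy-\ip{v\cdot\na Q}{\La_0^{-1}(\phi\cdot\na Q)}.
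\]
This form is symmetric, so $-\cM^*\cB$ is compact and self-adjoint in $\cV$. In polar coordinates, take $v=\phi=m^{-1}\na^\perp(\chi(r)\cos m\vartheta)$ with $0\ne\chi\in C_c^\infty(0,\infty)$. Then $\phi\cdot\na Q=\pm r^{-1}\chi Q'\sin m\vartheta$. The first term on the right is positive and independent of $m$. The second tends to zero as $m\to\infty$, because $\La_0^{-1}$ is locally compact. Hence $-\cM^*\cB$ has a positive eigenvalue, and $\cB$ maps a corresponding eigenvector to an eigenfunction of $\cL$.
\end{proof}

In the variables $y$ and $\tau=\log t$, the equation $\pa_t\theta+\La_0\theta=0$ is governed by $\cG_0=-\La_0+y\cdot\na+1$. This operator generates the contraction semigroup
\[
(e^{\tau\cG_0}g)(y)=e^\tau\big(e^{-(e^\tau-1)\La_0}g\big)(e^\tau y)
\]
in $L^2(\R^2)$. Its adjoint is $\cG_0^*=-\La_0-y\cdot\na-1$. The functions with Fourier transform in $C_c^\infty(\R^2\setminus\{0\})$ form a dense subspace invariant under $e^{\tau\cG_0^*}$, hence a core for $\cG_0^*$. By truncation, $C_c^\infty(\R^2)$ is a core as well.

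\begin{lemma}\label{form}
There is an absolute constant $K_0$ such that, for $K\ge K_0$, there exist $\mu\in(0,\frac18)$, finitely many $e_j\in C_c^\infty(\R^2)$, and signs $\sigma_j$, with the following properties. The self-adjoint operator $J=-I+\sum_j\sigma_j\ip\cdot{e_j}e_j$ has a positive eigenvalue, and for all real $\Theta\in L^2(\R^2)$,
\begin{equation}\label{lyap}
\sum_j\sigma_j\ip\Theta{e_j}\ip\Theta{\cG_0^*e_j}+\ip{J\Theta}{(K^2\cL-\mu)\Theta}\ge\frac\mu2\|\Theta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cG=\cG_0+K^2\cL$. We first locate unstable spectrum, by a perturbation argument as in \cite{abc}. Let $\lambda>0$ be an eigenvalue of $\cL$, and let $\Gamma\subset\{\operatorname{Re}\zeta>\lambda/2\}$ be a circle around $\lambda$ that avoids the spectrum of $\cL$. The resolvents $r_K=(\zeta-K^{-2}\cG_0)^{-1}$ are bounded by $2/\lambda$ and converge strongly to $\zeta^{-1}$ as $K\to\infty$, uniformly on $\Gamma$. Since $\cL$ is compact, $r_K\cL\to\zeta^{-1}\cL$ in norm. Thus
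\[
(\zeta-K^{-2}\cG)^{-1}=(I-r_K\cL)^{-1}r_K\to(\zeta-\cL)^{-1}
\]
strongly, uniformly on $\Gamma$. The Riesz projection of $K^{-2}\cG$ is therefore nonzero for large $K$. So $\cG$ has spectrum in $\{\operatorname{Re}\zeta>1\}$ for all $K\ge K_0$, with $K_0$ absolute.

A compact perturbation does not change the essential growth bound of a semigroup, so that of $e^{\tau\cG}$ is at most zero \cite[Prop.~IV.2.12]{en}. By \cite[Thm.~V.3.1]{en}, the spectrum of $\cG$ in each half plane $\{\operatorname{Re}\zeta\ge a\}$, $a>0$, consists of finitely many eigenvalues of finite multiplicity, and the semigroup splits accordingly. Choose $\mu\in(0,\frac18)$ different from the real part of every eigenvalue, and put $\cH=\cG-\mu$. There are then real complementary spectral projections $\pi_\pm$, with $\pi_+$ of finite rank, such that $e^{\mp\tau\cH}\pi_\pm$ decay exponentially in norm as $\tau\to\infty$.

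Since $\cL$ is compact, there are finitely many $m_i\in C_c^\infty$ with
\[
K^2\ip{\cL\Theta}\Theta\le\sum_i\ip\Theta{m_i}^2+\frac\mu4\|\Theta\|^2 .
\]
The functions $e_i^\pm(\tau)=e^{\mp\tau\cH^*}\pi_\pm^*m_i$ are continuous and decay exponentially in the graph norm of $\cG_0^*$, and $\cH^*e_i^\pm=\mp\pa_\tau e_i^\pm$. Hence
\[
4\sum_\pm\pm\int_0^\infty\ip\Theta{e_i^\pm}\ip\Theta{\cH^*e_i^\pm}\,d\tau=2\sum_\pm\ip\Theta{\pi_\pm^*m_i}^2\ge\ip\Theta{m_i}^2 .
\]
We replace the integrals by Riemann sums and use that $C_c^\infty$ is a core. This produces $e_j\in C_c^\infty$ and signs $\sigma_j$ with
\[
\sum_j\sigma_j\ip\Theta{e_j}\ip\Theta{\cH^*e_j}\ge\sum_i\ip\Theta{m_i}^2-\frac\mu4\|\Theta\|^2 .
\]
The left side of \eqref{lyap} equals $\sum_j\sigma_j\ip\Theta{e_j}\ip\Theta{\cH^*e_j}-K^2\ip{\cL\Theta}\Theta+\mu\|\Theta\|^2$, so \eqref{lyap} holds.

Finally, $\ip{\cG_0\Theta}\Theta\le0$ and \eqref{lyap} give $\ip{J\Theta}{\cH\Theta}\ge\frac\mu2\|\Theta\|^2$ on the domain of $\cG$. Apply this to the real and imaginary parts of an eigenfunction $\Theta$ of $\cH$ whose eigenvalue $\nu$ has positive real part. We get $\operatorname{Re}\nu\,\ip{J\Theta}\Theta>0$, so $J$ has a positive eigenvalue.
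\end{proof}

From now on $K\ge K_0$. Let $Z$ be the span of the eigenfunctions of $J$ with positive eigenvalues, and let $\Pi$ be the orthogonal projection on $Z$. The space $Z$ is nonzero and is contained in the span of the $e_j$.

\smallskip\noindent\emph{The nonlinear estimates.}
Let $t_0\le1$ be small. For $0<s<t_0$ and $\xi\in Z$ with $\|\xi\|\le1$, let $(u,q)$ be the regular solution on $[s,\infty)$ given by Theorem~\ref{main} with
\begin{equation}\label{data}
u(s)=u_0,\qquad q(x,s)=\bar q(x,s;x_0)+s^{-1}\xi\big((x-x_0)/s\big).
\end{equation}
Put $w=u-u_0$, extended by zero, and define $X(t)$ by
\begin{equation}\label{ode}
\dot X=u_0(X)+\int w(X+ty,t)\,\omega(y)\,dy,\qquad X(s)=x_0 .
\end{equation}
The data \eqref{data} have uniformly bounded energy, so $w$ is uniformly bounded in $L^4((s,1)\times\Omega)$. Since $|\dot X|\le C+Ct^{-1/2}\|w\|_{L^4}$, we obtain
\begin{equation}\label{hold}
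|X(t)-X(t')|\le C|t-t'|^{1/4}.
\end{equation}
We take $t_0$ so small that $X(t)\in\frac12B$ for $t\le t_0$, and that the finitely many rescaled test functions used below are supported in $B$. Set
\[
\theta=q-\bar q(\cdot,t;X(t)),\qquad\Theta(y)=t\,\theta(X+ty),\qquad v(y)=w(X+ty),
\]
\[
N^2=\|\theta\|^2+\|\na w\|^2+t^{-1}\|w\|^2,\qquad D=t\frac d{dt}.
\]
Then $v\in\cV$, $\|v\|_\cV=\|\na w\|$, and $\dot X=u_0(X)+\ell v$. Also
\begin{equation}\label{L4}
\|w\|_{L^4}\le Ct^{1/4}N,\qquad|\ell v|+\|v\|_{L^4}\le Ct^{-1/4}N .
\end{equation}
By \eqref{prof} and \eqref{F0},
\begin{align}
\pa_t\theta+u\cdot\na\theta+\La\theta&=Kt^{-2}(\cB v)(y)+r,\label{eqth}\\
\pa_tw+u\cdot\na w-\Delta w+\na p'&=-(\bar qR\theta+\theta R\bar q)-\theta R\theta-w\cdot\na u_0-F_1,\label{eqw}
\end{align}
where $F_1=F_0+u_0\cdot\na u_0-\Delta u_0$ is bounded in $L^{4/3}$, and
\[
r=-Kt^{-2}\big(u_0(x)-u_0(X)\big)\cdot(\na Q)(y)-u\cdot\na_xh_1-\dot X\cdot\na_Xh_1 .
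\]
The first term of $r$ is bounded by $C/(t+|x-X|)$. With \eqref{L4}, this gives $t\|r\|\le Ct^{1/2}(1+N)$.

Assume that $\|\theta\|\le1$, and write
\[
\cR=(\|\theta\|+t^{1/2})N^2+t^{1/4}N .
\]
Testing \eqref{eqth} with $\theta$ and \eqref{eqw} with $w$, and using \eqref{C1}, \eqref{Sb} and \eqref{L4}, we obtain
\begin{align}
\tfrac12D\|\theta\|^2&\le K\ip{\cB v}\Theta+C\cR,\label{e1}\\
\tfrac12D\big(t^{-1}\|w\|^2\big)&\le-\tfrac1{2t}\|w\|^2-\|\na w\|^2+C_1\|\theta\|\|\na w\|+C\cR .\label{e2}
\end{align}
For fixed $e\in C_c^\infty(\R^2)$ we test \eqref{eqth} with $e_t(x)=t^{-1}e(y)$. Transport and the motion of the center contribute $\ip\Theta{(u-\dot X)\cdot\na e}$. On a fixed ball in $y$, the field $u-\dot X=v-\ell v+O(t)$ has $L^2$ norm $O(N+t)$. Moreover $\La e_t=\La_0e_t+O(t)$ by \eqref{local}. Therefore
\begin{equation}\label{e3}
D\ip\Theta e=\ip\Theta{\cG_0^*e}+K\ip{\cB v}e+O\big(\|\theta\|N+t^{1/2}(1+N)\big).
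\end{equation}
For a fixed divergence-free $\phi\in C_c^\infty(\R^2)$, the quantity $t\ip v\phi=t^{-1}(w,\phi_t)$ is $O(t^{3/4}N)$. We test \eqref{eqw} with $\phi_t$. Transport and $\pa_t\phi_t$ contribute
\[
t\ip v{(u-\dot X-y)\cdot\na\phi}=O\big(t^{3/4}N(1+N)\big).
\]
Also $(F_1,\phi_t)=O(t^{1/2})$, $(w\cdot\na u_0,\phi_t)=O(tN)$ and $(\theta R\theta,\phi_t)=O(\|\theta\|^2)$. With \eqref{Mlim} we find
\begin{equation}\label{e4}
D\big(t\ip v\phi\big)=-\ip d\phi_\cV+O\big(\|\theta\|^2+t^{1/2}(1+N^2)\big),\qquad d=v+K\cM^*\Theta .
\end{equation}
The field $d$ is the deviation of $v$ from the instantaneous Stokes response to $\Theta$. It satisfies $\|d\|_\cV\le CN$ and $K\cB v=K^2\cL\Theta+K\cB d$. Hence \eqref{e1}, \eqref{e3} and \eqref{lyap} give
\begin{equation}\label{e5}
\tfrac12D\ip{J\Theta}\Theta\ge\mu\ip{J\Theta}\Theta+\tfrac\mu2\|\theta\|^2+\ip d{K\cB^*J\Theta}_\cV-C\cR .
\end{equation}

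We cancel the term containing $d$ with a cross term. Fix $\kappa>0$ with $\kappa(1+C_1^2)\le\mu/2$. The operator $K\cB^*J:L^2\to\cV$ is compact. So we can choose a finite sum $Y=\sum_k\ip\cdot{f_k}\phi_k$, with $f_k,\phi_k\in C_c^\infty$ and $\na\cdot\phi_k=0$, such that
\[
\big|\ip d{(K\cB^*J-Y)\Theta}_\cV\big|\le\tfrac\kappa8N^2 .
\]
By \eqref{e3} and \eqref{e4}, $D\big(t\ip v{Y\Theta}\big)=-\ip d{Y\Theta}_\cV+O(\cR)$, and $t\ip v{Y\Theta}$ is itself $O(\cR)$. Define
\[
\cF=\tfrac12\ip{J\Theta}\Theta+t\ip v{Y\Theta}-\frac\kappa{2t}\|w\|^2 .
\]
From \eqref{e2}, \eqref{e5} and the choice of $\kappa$ we obtain $D\cF-2\mu\cF\ge\frac{3\kappa}8N^2-C\cR$. Consequently there is $\delta\in(0,1)$ such that, if $t_0$ is small,
\begin{equation}\label{chet}
D\cF\ge2\mu\cF+\tfrac\kappa4N^2-Ct^{1/2}\qquad\text{whenever }\|\theta\|\le\delta,\ t\le t_0 .
\end{equation}

Suppose now that $s\le t_1\le t_0$, and that
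\begin{equation}\label{hyp}
\max_{[s,t_1]}\|\theta\|\le\delta,\qquad\|\Pi\Theta(t_1)\|\le t_1^\mu .
\end{equation}
We have $\cF(s)=\frac12\ip{J\xi}\xi\ge c\|\xi\|^2$. Since $|t\ip v{Y\Theta}|\le C\|w\|\|\theta\|$, we also have
\[
\cF(t_1)\le C\|\Pi\Theta(t_1)\|^2+Ct_1\le Ct_1^{2\mu}.
\]
We integrate \eqref{chet} against $t^{-2\mu}dt/t$. As $2\mu<\frac12$, this bounds $s^{-2\mu}\|\xi\|^2+\int_s^{t_1}t^{-2\mu}N^2\,dt/t$ by a constant. Next, \eqref{e1} and \eqref{e2} give $D(\|\theta\|^2+t^{-1}\|w\|^2)\le CN^2+Ct^{1/2}$, which we integrate against the same measure. The result is
\begin{equation}\label{apriori}
\sup_{s\le t\le t_1}t^{-2\mu}\big(\|\theta\|^2+t^{-1}\|w\|^2\big)+\int_s^{t_1}t^{-2\mu}N^2\,\frac{dt}t\le C_* .
\end{equation}
The constant $C_*$ does not depend on $s$, $t_1$ or $\xi$, and remains valid when $t_0$ is decreased. We finally fix $t_0$ with $(1+C_*)t_0^{2\mu}<\delta^2$. Then \eqref{hyp} implies the strict inequality $\max_{[s,t_1]}\|\theta\|<\delta$.

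\smallskip\noindent\emph{Construction of the solutions.}
Fix $\zeta\in Z$ with $\|\zeta\|\le1$, and fix $s<t_0$. By Theorem~\ref{main}(iii) and \eqref{ode}, both $\max_{[s,t_1]}\|\theta\|$ and
\[
\Psi(\xi,t_1)=\Pi\Theta(t_1)-t_1^\mu\zeta\in Z
\]
depend continuously on $(\xi,t_1)$. The set $\mathcal O$ on which $\max_{[s,t_1]}\|\theta\|<\delta$ is bounded and relatively open in $Z\times[s,t_0]$. We have just shown that $\Psi$ has no zero on the relative boundary of $\mathcal O$. So the Brouwer degree of $\Psi(\cdot,t_1)$ on the slice of $\mathcal O$ at $t_1$ does not depend on $t_1$. At $t_1=s$, the map is $\xi\mapsto\xi-s^\mu\zeta$ on the ball $\|\xi\|<\delta$, and its degree is one. Hence there is $\xi$ for which $\Pi\Theta(t_0)=t_0^\mu\zeta$ and \eqref{apriori} holds on $[s,t_0]$.

We do this for a sequence $s_n\to0$. By \eqref{apriori}, $\|\xi_n\|\le Cs_n^\mu$, so the data \eqref{data} converge to $(u_0,q_0)$ in $H\times L^{4/3}$. We apply the compactness argument of Section~3 to the solutions translated in time by $s_n$. Along a subsequence, they converge weakly at every time to a global weak solution $(u,q)$ with data $(u_0,q_0)$. By \eqref{hold}, we may assume that the paths $X_n$ converge to a path $X$, which solves \eqref{ode} on $(0,t_0)$ with $X(0)=x_0$. By weak convergence, the limit obeys \eqref{apriori} with $s=0$ and $t_1=t_0$, and
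\begin{equation}\label{final}
\Pi\Theta(t_0)=t_0^\mu\zeta .
\end{equation}
As $t\to0$ we have $\|w\|+\|\theta\|\to0$, and $\bar q(\cdot,t;X(t))\to q_0$ in $L^p$ for $p<2$. With Theorem~\ref{main}(i), this gives the continuity and the energy equality stated in the theorem.

It remains to see that different $\zeta$ give different solutions. The right side of \eqref{ode} is Lipschitz in $X$, with constant $C+Ct^{-1}\|\na w(t)\|$. By \eqref{apriori} and the Cauchy--Schwarz inequality, this constant is integrable on $(0,t_0)$. So the path $X$ is determined by $u$. Therefore $\Theta(t_0)$ is determined by $(u,q)$, and by \eqref{final} so is $\zeta$. The unit ball of $Z$ thus parametrizes distinct solutions with the same data. \qed

\end{document}
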